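\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential decay from Green's formula]{Exponential decay of
generalized eigenfunctions of the linearized NLS operator from
Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-linear Schr\"odinger equation, decay of eigenfunctions,
Jordan chains}

\begin{abstract}
We give a short proof of the theorem of Hundertmark and Lee on the
exponential decay of eigenfunctions and generalized eigenfunctions of
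a non self-adjoint matrix Schr\"odinger operator. It consists of one
application of Green's formula, outside a ball, to a rescaled Jordan
chain.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $\mu>0$ and let
\begin{equation}\label{eq:calH}
 \calH:=\begin{pmatrix} -\Delta+\mu+U & W\\ -W & \Delta-\mu-U
 \end{pmatrix}
\end{equation}
act in $L^2(\R^d,\C^2)$, $d\ge1$, with domain $H^2(\R^d,\C^2)$. As in
the work of Hundertmark and Lee \cite{HL}, the potentials $U$ and $W$
are real functions subject to two conditions.
\begin{itemize}
\item[A.] Multiplication by either potential is bounded relative to
 $-\Delta$, with relative bound zero.
\item[B.] Both potentials vanish at infinity: given $\veps>0$, there
 is an $R>0$ with $|U(x)|+|W(x)|\le\veps$ for almost all $|x|>R$.
\end{itemize}

Operators of this form come from the non-linear Schr\"odinger equation
(NLS) $i\partial_t\psi=-\Delta\psi-F(|\psi|^2)\psi$. If $e^{i\mu t}Q$
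is a standing wave with real profile $Q$, and
$\psi=e^{i\mu t}(Q+\eta)$, then $\calH$ generates the linearized
evolution of the pair $(\eta,\ol\eta)$, with $W=-F'(Q^2)Q^2$ and
$U=W-F(Q^2)$. The symmetries of NLS typically produce Jordan blocks at
the eigenvalue zero, so a stability analysis has to deal with
generalized eigenfunctions as well as eigenfunctions.

Our purpose is to give a simpler proof of the main result of
\cite{HL}, which is Theorem 1.5 there.

\begin{thm}[Hundertmark and Lee]\label{thm:main}
Assume {\rm A} and {\rm B}, and let $E\in\C$ satisfy
$\mu_E:=\mu-|\re E|>0$. If $k\in\N$ and $\varphi\in\ker(\calH-E)^k$,
then
\begin{equation}\label{eq:decay}
 e^{\sqrt{\mu_E-2\delta}\,|x|}\,\varphi\in L^2(\R^d,\C^2)
 \qquad\text{whenever } 0<\delta<\mu_E/2 .
\end{equation}
\end{thm}

The idea is as follows. After a rescaling, the whole Jordan chain of
$\varphi$ forms a single vector-valued function $u$ which satisfies
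$\re(\ol u\cdot\Delta u)\ge\beta^2|u|^2$ near infinity, with $\beta^2$
as close to $\mu_E$ as we wish. By Green's formula, the energy $T(r)$
of $u$ outside the ball of radius $r$ then obeys $T'\le-2\beta T$.

\begin{remark}
(i) For real $E$ and exponentially decaying $W$, exponential decay was
shown earlier by Rodnianski, Schlag and Soffer; see
\cite[Remark 1.6]{HL}. The proof in \cite{HL} adapts Agmon's method
\cite{Agmon}. It bounds a quadratic form from below near infinity,
conjugates the operator by regularized exponential weights, estimates
the commutator with a cut-off function, iterates this estimate along
the Jordan chain, and finally removes the regularization. The proof
below has no conjugation, regularized weight, cut-off, commutator or
iteration. It uses no spectral theory; in particular, the description
of the essential spectrum in \cite{HL} is neither needed nor reproved.
\\[0.2em]
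(ii) Several other methods lead to results of this kind. C\^ote and
Le~Coz \cite{CL} treat eigenfunctions of linearizations around excited
states by means of fundamental solutions. Rabier \cite{Rabier} derives
the decay of generalized eigenfunctions from the Fredholm property;
for systems see \cite{GS}, and \cite{RR} for an approach through limit
operators. For scalar operators with complex potentials,
Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS} use
weighted coercivity estimates, and Ito \cite{Ito} uses weighted
commutator estimates. These works reach situations not considered
here, but none of their tools is required for Theorem~\ref{thm:main}.
\\[0.2em]
(iii) Both ingredients of our proof are old, and the contribution of
this note is to combine them. Differential inequalities for the energy
in a receding region were used by Toupin \cite{Toupin} and Knowles
\cite{Knowles} to prove Saint-Venant's principle; see the survey
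\cite{HK}. Rescaling a Jordan basis to make the nilpotent part small
is a standard device of linear algebra \cite[Section 3.1]{HJ}. The
statement of Lemma~\ref{lem:decay} is also classical in substance: it
can be deduced from Kato's inequality \cite{Kato} and a comparison
principle. The direct proof given here needs neither.
\\[0.2em]
(iv) Assumption A only serves to define $\calH$ on $H^2(\R^d,\C^2)$,
and we never use that $U$ and $W$ are real.
\end{remark}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:sub} and
\ref{sec:gen}. Appendix~\ref{app:A} recalls why Green's formula holds
in $H^2$. Appendix~\ref{app:B} is not needed for
Theorem~\ref{thm:main}. It shows that the same computation gives a
better rate for non-real $E$, and that it applies to all $E$ outside
$(-\infty,-\mu]\cup[\mu,\infty)$.

\section{Exponential decay of subsolutions}\label{sec:sub}

We write $z\cdot w=\sum_j z_jw_j$ for $z,w\in\C^N$, denote Euclidean
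norms by $|\cdot|$, and let $\partial_r$ be the radial derivative. For
$u\in H^2(\R^d,\C^N)$ and almost every $r>0$, Green's formula reads
\begin{equation}\label{eq:Green}
 \int_{|x|>r}\big(|\nabla u|^2+\ol u\cdot\Delta u\big)\,dx
 =-\int_{|x|=r}\ol u\cdot\partial_r u\,dS .
\end{equation}
If $d=1$, then $dS$ is the counting measure on $\{-r,r\}$.

\begin{lemma}\label{lem:decay}
Let $u\in H^2(\R^d,\C^N)$ and $\beta,R>0$, and suppose that
\begin{equation}\label{eq:sub}
 \re(\ol u\cdot\Delta u)\ge\beta^2|u|^2
 \qquad\text{for almost all } |x|>R .
\end{equation}
Then $e^{\alpha|x|}u\in L^2(\R^d,\C^N)$ for all $0<\alpha<\beta$.
\end{lemma}

\begin{proof}
Put $\rho=|\nabla u|^2+\beta^2|u|^2\in L^1(\R^d)$ and
$T(r)=\int_{|x|>r}\rho\,dx$. Polar coordinates show that $T$ is
absolutely continuous, with $T'(r)=-\int_{|x|=r}\rho\,dS$ almost
everywhere. By \eqref{eq:sub}, \eqref{eq:Green} and
$2\beta|u||\nabla u|\le\rho$,
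\begin{equation}\label{eq:ode}
 2\beta\,T(r)\le-2\beta\re\int_{|x|=r}\ol u\cdot\partial_ru\,dS
 \le\int_{|x|=r}\rho\,dS=-T'(r)
\end{equation}
for almost every $r>R$. So $e^{2\beta r}T(r)$ is non-increasing on
$[R,\infty)$, and hence bounded on $[0,\infty)$. Summing over the
shells $n<|x|\le n+1$, we get
\[
 \beta^2\int_{\R^d}e^{2\alpha|x|}|u|^2\,dx
 \le\sum_{n=0}^\infty e^{2\alpha(n+1)}\,T(n)<\infty . \qedhere
\]
\end{proof}

\section{Exponential decay of eigenfunctions and generalized
eigenfunctions}\label{sec:gen}

Write $\calH=\sigma(-\Delta+\mu+V)$ with
\[
 \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
 \quad\text{and}\quad
 V=\begin{pmatrix}U&W\\W&U\end{pmatrix}.
\]
The matrix $V(x)$ has operator norm at most $|U(x)|+|W(x)|$, so it is
small near infinity. The coupling between the members of a Jordan
chain can be made equally small by rescaling them.

\begin{lemma}\label{lem:chain}
Let $E\in\C$, $\varphi\in\ker(\calH-E)^k$ and $\veps>0$, and choose
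$R$ as in assumption {\rm B}. Put
\[
 \psi_l=\veps^{-l}(\calH-E)^l\varphi,\qquad
 u=(\psi_0,\dots,\psi_{k-1})\in H^2(\R^d,\C^{2k}),
\]
and let $M$ be the diagonal $2k\times2k$ matrix whose diagonal entries
are alternately $\mu-E$ and $\mu+E$. Then
\begin{equation}\label{eq:chain}
 |\Delta u-Mu|\le2\veps|u|\qquad\text{for almost all } |x|>R .
\end{equation}
\end{lemma}

\begin{proof}
For $0\le l<k$, the function $\psi_l$ lies in the domain of $\calH$
and satisfies $(\calH-E)\psi_l=\veps\psi_{l+1}$. Multiplied by
$\sigma$, this equation becomes
\[
 \Delta\psi_l-(\mu-E\sigma)\psi_l=V\psi_l-\veps\sigma\psi_{l+1}.
\]
Since $\psi_k=0$, it follows that
\[
 \Delta u-Mu=(V\psi_0,\dots,V\psi_{k-1})
 -\veps(\sigma\psi_1,\dots,\sigma\psi_{k-1},0).
\]
For almost all $|x|>R$, each of the two terms on the right has length
at most $\veps|u(x)|$.
\end{proof}

\begin{corollary}[$=$ Theorem~\ref{thm:main}]\label{cor:main}
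If $\mu_E>0$ and $\varphi\in\ker(\calH-E)^k$, then
$e^{\alpha|x|}\varphi\in L^2(\R^d,\C^2)$ for all
$0<\alpha<\sqrt{\mu_E}$.
\end{corollary}

\begin{proof}
Pick $\beta$ with $\alpha<\beta<\sqrt{\mu_E}$ and apply
Lemma~\ref{lem:chain} with $\veps=(\mu_E-\beta^2)/2$. Since
$\re(\mu\pm E)\ge\mu_E$, the bound \eqref{eq:chain} gives
\[
 \re(\ol u\cdot\Delta u)\ge(\mu_E-2\veps)|u|^2=\beta^2|u|^2
 \qquad\text{for almost all } |x|>R .
\]
By Lemma~\ref{lem:decay}, $e^{\alpha|x|}u$ is square integrable. As
$|\varphi|=|\psi_0|\le|u|$, so is $e^{\alpha|x|}\varphi$.
\end{proof}

\appendix

\section{Proof of equation \eqref{eq:Green}}\label{app:A}

For $u\in C_c^\infty(\R^d,\C^N)$, the formula is the divergence
theorem for the vector field $\sum_j\ol{u_j}\,\nabla u_j$. For general
$u\in H^2(\R^d,\C^N)$, take $v_n\in C_c^\infty(\R^d,\C^N)$ with
$v_n\to u$ in $H^2$. Then both integrands in \eqref{eq:Green}, formed
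with $v_n$, converge in $L^1(\R^d)$ to those formed with $u$. Hence
the left side converges for every $r$, while the right side converges
in $L^1((0,\infty),dr)$, by polar coordinates. The two limits
therefore agree for almost every $r$. \qed

\section{On the optimal rate of decay}\label{app:B}

For $E\notin(-\infty,-\mu]\cup[\mu,\infty)$ define, with the principal
branch of the square root,
\[
 a_E:=\min\big\{\re\sqrt{\mu-E},\ \re\sqrt{\mu+E}\big\}>0 .
\]
From $(\re\sqrt z)^2=(|z|+\re z)/2$ we see that $a_E^2\ge\mu_E$, with
strict inequality unless $E$ is real. To reach the rate $a_E$, it
suffices to divide each equation by a suitable complex number before
taking real parts. Such rotations are customary for non self-adjoint
operators. For scalar operators whose potential decays like a power,
the corresponding exponent, with a sharp subexponential correction, is
obtained in \cite{Ito}.

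\begin{thm}\label{thm:sharp}
Let $U$ and $W$ be complex functions satisfying {\rm A} and {\rm B},
and let $E\in\C\setminus\big((-\infty,-\mu]\cup[\mu,\infty)\big)$. If
$\varphi\in\ker(\calH-E)^k$, then
$e^{\alpha|x|}\varphi\in L^2(\R^d,\C^2)$ for all $0<\alpha<a_E$.
\end{thm}

\begin{proof}
Pick $\beta$ with $\alpha<\beta<a_E$ and apply Lemma~\ref{lem:chain}
with $2\veps=a_E(a_E-\beta)$. Write
$M=\operatorname{diag}(\kappa_1^2,\dots,\kappa_{2k}^2)$ with
$|\kappa_j|\ge\re\kappa_j\ge a_E$, and put $f=\Delta u-Mu$. This time
let
\[
 \rho=\sum_{j=1}^{2k}\big(|\kappa_j|^{-2}|\nabla u_j|^2+|u_j|^2\big),
 \qquad T(r)=\int_{|x|>r}\rho\,dx .
\]
Since $\re(\kappa_j^{-1})=|\kappa_j|^{-2}\re\kappa_j$, we have, for
almost all $|x|>R$,
\begin{align*}
 &\re\sum_j\kappa_j^{-1}\big(|\nabla u_j|^2+\ol{u_j}\,\Delta u_j\big)\\
 &\qquad=\sum_j(\re\kappa_j)
   \big(|\kappa_j|^{-2}|\nabla u_j|^2+|u_j|^2\big)
   +\re\sum_j\kappa_j^{-1}\ol{u_j}f_j\\
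 &\qquad\ge a_E\,\rho-2\veps a_E^{-1}|u|^2\ge\beta\rho .
\end{align*}
Integrating this and using \eqref{eq:Green} for each component $u_j$,
we obtain, for almost every $r>R$,
\[
 2\beta\,T(r)
 \le\int_{|x|=r}\sum_j2|\kappa_j|^{-1}|u_j||\nabla u_j|\,dS
 \le\int_{|x|=r}\rho\,dS=-T'(r).
\]
This is the differential inequality \eqref{eq:ode}. Since
$|\varphi|^2\le\rho$, summing over shells as in Lemma~\ref{lem:decay}
completes the proof.
\end{proof}

\begin{remark}
For no $E$ can $\alpha=a_E$ be allowed in Theorem~\ref{thm:sharp}, as
an example of the kind used in \cite{Ito} shows. Let $\kappa$ be one
of the roots $\sqrt{\mu\pm E}$ with $\re\kappa=a_E$, put
$\langle x\rangle=\sqrt{1+|x|^2}$ and $g=e^{-\kappa\langle x\rangle}$,
and take
\[
 W=0,\qquad
 U=\frac{\Delta g}{g}-\kappa^2
 =-\kappa^2\langle x\rangle^{-2}-\kappa\,\Delta\langle x\rangle .
\]
Then $U$ is bounded and vanishes at infinity. If $\kappa^2=\mu-E$,
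then $(g,0)$ is an eigenfunction of $\calH$ with eigenvalue $E$, and
if $\kappa^2=\mu+E$, then $(0,g)$ is one. But $e^{a_E|x|}g$ is not
square integrable. This potential is real when $E$ is real. For
non-real $E$, we claim optimality only within the class of complex
potentials.
\end{remark}

\end{document}
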